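\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\DeclareMathOperator{\eff}{eff}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\price}{price}
\DeclareMathOperator{\List}{List}

\title{The Cost of Determinizing Bounded Parikh Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cadilhac, Finkel, and McKenzie proved that a Parikh automaton (PA) with a
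bounded language has a deterministic equivalent. We find the cost of this
conversion. For a fixed semilinear constraint in $\N^d$ and fixed transition
vectors, $n$ nondeterministic states can be replaced by $O(n^d)$ deterministic
states, and this is optimal for every $d$. The conversion takes polynomial time
in fixed dimension and exponential time in general. The number of flat
deterministic automata needed to express the language is $2^{\Theta(n^d)}$ in
the worst case.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.} Determinization is the usual route to complementing an
automaton, and its usefulness depends on the size of the result. For finite
automata this size is exponential in the worst case, even for finite
languages~\cite{SY}; see~\cite{HKMW} for other bounded regular languages. We
ask the same question for automata with counters.

\paragraph{Context.} A Parikh automaton (PA)~\cite{KR} adds up vectors of
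$\N^d$ along a run and tests the sum for membership in a semilinear set.
Deterministic PA (DetPA) are strictly weaker than PA. Cadilhac, Finkel, and
McKenzie~\cite{CFM} showed that the difference disappears on \emph{bounded}
languages, those contained in some $w_1^*\cdots w_k^*$: a bounded PA language is
a finite union of languages of flat deterministic machines, and hence a DetPA
language. Their construction starts from the words $w_1,\dots,w_k$, whose total
length is not estimated, and goes through a subset construction.

\paragraph{Bounded languages and determinism.} The theorem has been extended to
stronger nondeterministic models. Bounded languages of pushdown automata with
reversal-bounded counters~\cite{IS}, and indeed those of any semilinear
trio~\cite{IM}, are accepted by deterministic reversal-bounded counter machines.
Esparza, Ganty, and Majumdar~\cite{EGM} complement multihead pushdown automata
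relative to a \emph{given} expression $w_1^*\cdots w_k^*$, at a cost that is at
most triply exponential. Whether a PA language is bounded is
decidable~\cite{CHZ}, and in fact coNP-complete~\cite{Bau}. We know of no
earlier tight bound on the size of a DetPA in terms of the PA it replaces.

\paragraph{Our contribution.} We show that an $n$-state PA of dimension $d$ with
a bounded language has an equivalent DetPA with $O(n^d)$ states
(Theorem~\ref{thm:main}). The cycles of this DetPA are pairwise disjoint, so we
recover the flat normal form of~\cite{CFM}, now with $2^{O(n^d)}$ components
over a fixed alphabet. The construction needs only the PA as input, and it runs
in polynomial time for fixed $d$. Both bounds are optimal for every $d$. So is
the number $O(n^d)$ of counters, for every $d\ge3$ (Theorem~\ref{thm:lower}).

The difficulty in the upper bound is that different accepting runs can go
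through the states of the PA in unrelated orders, while one deterministic
automaton must serve them all. We resolve this by a trade-off: there can be many
such orders, but few that are repeated often. The trade-off takes the form of a
bound on a sum of lattice volumes (Lemma~\ref{lem:count}).

\section{Preliminaries}\label{sec:prelim}

Vectors carry a bar, and $\bar e_i$ is the $i$-th unit vector. A set is
\emph{linear} if it has the form $\bar o+P^*$, where $\bar o\in\N^d$ and $P^*$
is the monoid generated by a finite set $P\subseteq\N^d\setminus\{\bar0\}$ of
\emph{periods}. It is \emph{semilinear} if it is a finite union of linear sets
or, equivalently, definable in Presburger arithmetic~\cite{GS}. The \emph{Parikh
image} $\Phi(w)$ of a word counts the occurrences of each letter.

A \emph{socle} of $L\subseteq\Sigma^*$ is a sequence of nonempty words with
$L\subseteq w_1^*\cdots w_k^*$, and $L$ is \emph{bounded} if it has one. A
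bounded language has polynomially many words of length at most $j$, as a
function of $j$. We write $F(u)$ for the set of factors of words in $u^*$. The
words that commute with $u\ne\eps$ are the powers of its primitive root.

Graphs are finite and directed, with loops and parallel edges allowed, and $|H|$
is the number of vertices of $H$. A path may be empty and may repeat edges. A
\emph{cycle} is a nonempty closed path that leaves no vertex twice. Paths,
subgraphs, and vertex sets \emph{meet} if they share a vertex. A
\emph{component} is a strongly connected component, possibly a single vertex.
The edge multiset of a closed path is a sum of cycles. Conversely, by Euler's
theorem, a multiset of edges with connected support and equal in- and
out-degrees comes from a closed path.

Deterministic automata may be partial. As in~\cite{CFM}, an automaton is
\emph{flat} if it consists of a simple path from the initial state to the unique
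final state, together with pairwise disjoint cycles, each sharing one segment of
that path (possibly one state). In particular, at most two transitions leave
each state.

We use the Euclidean norm. The \emph{cone} generated by a set of vectors is the
set of their nonnegative combinations. By Carath\'eodory's theorem, each of its
elements is a nonnegative combination of linearly independent generators. A
subspace of $\R^d$ is \emph{rational} if it is spanned by integer vectors. A
point of a rational subspace $V$ is \emph{generic in $V$} if it lies in no
proper rational subspace of $V$. We need three more standard facts
(see~\cite{Sch}).

\begin{enumerate}
\item[(F1)] If a cone $Z$ is generated by integer vectors of norm at most
$B\ge1$, then some integer linear form of norm at most $dB^d$ is nonnegative on
$Z$ and vanishes in $Z$ exactly on $Z\cap-Z$. Indeed, make $Z$ full-dimensional
by adding a complementary coordinate subspace. Its facets have inward normals
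made of $(d-1)$-minors, of norm at most $B^{d-1}$. Add up a maximal linearly
independent set of these.

\item[(F2)] For $V$ rational, let $\vol V\ge1$ be the covolume of the lattice
$V\cap\Z^d$, with $\vol\{\bar0\}=1$. It is at most the product of the norms of
any basis of $V$ made of integer vectors. If $\lambda$ is a linear form on $V$
with $\lambda(V\cap\Z^d)=\Z$, then $\lambda$ extends to an integer form on
$\Z^d$, and its norm on $V$ is $\|\lambda\|=\vol(\ker\lambda)/\vol V$.

\item[(F3)] Consider a graph with integer edge weights and no negative cycle. We
can give its edges \emph{costs} in $\N$ so that the cost of each closed path
equals its weight, and edges between components cost $0$. Inside a component,
correct the weights by the distances from a fixed vertex.
\end{enumerate}

\section{Parikh automata and constrained automata}

\begin{definition}[\cite{KR}]
A \emph{PA} of dimension $d\ge1$ is a pair $(A,C)$, where $A$ is a finite
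automaton over $\Sigma\times D$ for a finite $D\subseteq\N^d$, and
$C\subseteq\N^d$ is semilinear. It accepts $a_1\cdots a_k$ if $A$ accepts some
$(a_1,\bar v_1)\cdots(a_k,\bar v_k)$ with $\sum_i\bar v_i\in C$. It is a
\emph{DetPA} if each state has at most one outgoing transition for each letter
of $\Sigma$.
\end{definition}

We say that a PA has \emph{parameters $(n,d,c,m)$}, with $c,m\ge1$, if it has
$n$ states and dimension $d$, the set $C$ is given as a union of $m$ linear
sets, and all entries in $D$ and in the description of $C$ are at most $c$.

\begin{definition}[see \cite{CFM}]
A \emph{deterministic constrained automaton (DetCA)} is a pair $(B,E)$, where
$B$ is a deterministic automaton over $\Sigma$ with transition set $\delta$, and
$E\subseteq\N^{|\delta|}$ is semilinear. It accepts the labels of the accepting
paths $\pi\in\delta^*$ with $\Phi(\pi)\in E$. It is \emph{flat} if $B$ is.
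\end{definition}

Giving each transition its own unit vector turns a DetCA with $s$ states into a
DetPA with $s$ states and dimension at most $|\Sigma|s$. The constraints we
construct are described by formulas, using the following result.

\begin{theorem}[\cite{SSMH}]\label{thm:formula}
From a finite automaton one can compute, in polynomial time, an existential
Presburger formula defining the Parikh image of its language.
\end{theorem}

\section{Bounded Parikh automata and safe tours}

This section reduces determinization to a problem on weighted graphs. A
\emph{cover} of $L$ is a sequence of nonempty words $u_1,\dots,u_r$ such that
\[
L\subseteq F(u_1)\,\Sigma^{\le1}\,F(u_2)\,\Sigma^{\le1}\cdots F(u_r).
\]
Its \emph{length} is $\sum_j|u_j|$. Every socle is a cover.

\begin{proposition}\label{prop:cover}
Given a PA and a cover of length $\ell$ of its language $L$, one can compute in
polynomial time a DetCA for $L$ with at most $2\ell$ states and pairwise
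disjoint cycles. Moreover, $L$ is the union of the languages of at most
$(|\Sigma|+1)^{2\ell}$ flat DetCA with at most $2\ell$ states each.
\end{proposition}

\begin{proof}
A cycle labeled $u$, with all states initial and final, accepts $F(u)$. Apply
the subset construction and discard the empty set. If two words can end at the
same state of the cycle, one is a suffix of the other. So, as for suffix
automata~\cite{Blu}, any two reachable subsets are nested or disjoint, and there
are fewer than $2|u|$ of them.

Let $B_j$ be this automaton for $u_j$. Form $B$ by sending each missing
transition of $B_j$, for $j<r$, to the initial state of $B_{j+1}$. All states
are final, and we keep only those reachable from the initial state of $B_1$. Let
$w=x_1a_1x_2\cdots x_r$ with $x_j\in F(u_j)$ and $|a_j|\le1$. By induction on
$j$, the run on $w$ does not enter $B_j$ before the start of $x_j$. Indeed,
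$F(u_j)$ is closed under factors, so the run can then leave $B_j$, or block in
it, only on a letter after $x_j$. Hence $L\subseteq L(B)$.

The language $L(B)$ lies in the product that defines the cover, so it has
polynomial growth. If two transitions leaving one state both lay on cycles,
these cycles would start with different letters and give exponential growth. So
at most one transition leaving each state lies on a cycle, and the cycles are
disjoint. It follows that a path from the initial state is determined by its
Parikh image. Indeed, suppose two paths with the same image first differ by
taking $t$ and $t'$. Then each later takes the other's transition, so both $t$
and $t'$ lie on cycles.

Let $E$ be the set of Parikh images of the runs of $B$ on words of $L$. Then
$(B,E)$ accepts exactly $L$. A formula for $E$ comes from
Theorem~\ref{thm:formula}, applied to the product of $A$ and $B$ with pairs of
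transitions as letters, by adding the constraint $C$ and projecting.

Finally, take a simple path of $B$ from the initial state and add the cycles
that it meets. This gives a flat automaton, which we constrain by the
restriction of $E$. Every run of $B$ is an accepting path of one of these
automata.
\end{proof}

It remains to find a short cover.

\begin{definition}
A \emph{weighted graph} of dimension $d$ is a strongly connected graph with a
root $z$, in which each edge has a label in $\Sigma\cup\{\eps\}$ and a weight in
$\Z^d$. The \emph{effect} $\eff(\gamma)$ of a path is the sum of its weights. A
\emph{tour} is a closed path at $z$ with effect $\bar e_d$.

A strongly connected subgraph is \emph{thin} if, at each of its vertices, the
labels of its closed paths commute pairwise. A tour $\pi$ is \emph{safe} if the
following holds: whenever closed paths $\gamma_1,\dots,\gamma_k$ all meet $\pi$
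and have total effect $\bar0$, the subgraph traced by each $\gamma_i$ is thin.
\end{definition}

For a linear form $\lambda$ we abbreviate $\lambda(\eff(\gamma))$ to
$\lambda(\gamma)$. Strongly connected subgraphs of thin graphs are thin. If $H$
is thin, the labels of its paths lie in $F(u)$ for some nonempty $u$ with
$|u|\le|H|$: take the primitive root of a nonempty cycle label, or any letter if
there is none. Thinness can be tested in polynomial time. At each vertex, pick a
closed path with nonempty label, if any, and check that all closed paths there
are labeled by powers of the primitive root of that label.

Pumping families of effect zero is also the basis of the boundedness test
of~\cite{Bau}. In the next proposition, one coordinate is spent on closing runs
into tours. The point is to win it back, since each dimension will cost a factor
of $n$.

\begin{proposition}\label{prop:reduce}
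Consider a PA with parameters $(n,d,c,m)$ and a bounded language $L$. One can
construct at most $m(c+1)^d$ weighted graphs such that every word of $L$ labels
a safe tour in one of them. Each graph has either dimension $d$, at most $n+1$
vertices, and weights of norm at most $dc^2$; or dimension $1$, at most
$(c+1)^dn+1$ vertices, and weights in $\{0,1\}$.
\end{proposition}

\begin{proof}
We treat each linear set $\bar o+P^*$ of $C$ separately. First let
$P\ne\emptyset$. Add to $A$ a root $z$ and the following $\eps$-edges: an edge
with vector $-\bar o$ from each final state to $z$; a loop on $z$ with vector
$-\bar p$ for each $\bar p\in P$; and a \emph{return edge} with vector $\bar0$
from $z$ to the initial state. Keep only the component of $z$.

For $\bar p\in P$, choose $j$ with $p_j>0$ and let
$\psi(\bar x)=(p_jx_i-p_ix_j)_{i\ne j}$. The kernel of $\psi$ on $\Q^d$ is
$\Q\bar p$. Define $G_{\bar p}$ by giving weight $\bar e_d$ to the return edge,
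and weight $(\psi(\bar v),0)$ to any other edge with vector $\bar v$. An
accepting run with sum in $\bar o+P^*$ extends to a path $\pi$ that is a tour of
every $G_{\bar p}$. We show that $\pi$ is safe in one of them.

Working over $\Q$, let $Y$ be the cone generated by $P$. Let $Z$ be the cone
generated by the vector sums of the closed paths of $A$ that meet $\pi$. Both
lie in the nonnegative orthant.

\begin{claim}
There is $\bar p\in P$ such that every $\bar x\in Z\cap(Y+\Q\bar p)$ satisfies
$\bar x+\bar x'\in Y$ for some $\bar x'\in Z$.
\end{claim}

If $Z\cap Y$ contains a nonzero vector, write it as a nonnegative combination of
periods and let $\bar p$ have a positive coefficient. A large multiple of that
vector serves as $\bar x'$.

Now let $Z\cap Y=\{\bar0\}$. We show that $Z\cap(Y+\Q\bar p)=\{\bar0\}$ for some
$\bar p$. Rescale the periods to vectors $\bar p_1,\dots,\bar p_k$ with
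coordinate sum $1$. If no period works, then for each $i$ there is a relation
\[
\bar x_i+\alpha_i\bar p_i=\textstyle\sum_j\beta_{ij}\bar p_j,\qquad
\bar x_i\in Z\setminus\{\bar0\},\quad\alpha_i>0,\quad\beta_{ij}\ge0.
\]
Scale it so that $\sum_j\beta_{ij}=1$. Summing coordinates gives $\alpha_i<1$.
Let $(u_i)$ be a rational stationary distribution of the stochastic matrix
$(\beta_{ij})$. Then $\sum_iu_i\bar x_i=\sum_iu_i(1-\alpha_i)\bar p_i$ is a
nonzero element of $Z\cap Y$. This contradiction proves the claim.

Take this $\bar p$. Let $\gamma_1,\gamma_2,\dots$ be finitely many closed paths
that meet $\pi$ and have total effect $\bar0$ in $G_{\bar p}$. None uses the
return edge. So each lies in $A$ or consists of $\eps$-loops on $z$, and the
latter trace thin graphs. Those in $A$ have total vector in
$Z\cap(Y+\Q\bar p)$. By the claim, after clearing denominators, they belong to a
finite multiset $\Gamma$ of closed paths of $A$ that meet $\pi$ and have total
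vector in $P^*$.

Suppose that $\gamma\in\Gamma$ traces a graph that is not thin. This graph has
closed paths $\alpha,\beta$ at one vertex whose labels do not commute. Let
$e>|\alpha|+|\beta|$. Removing the edges of $\alpha$ and $\beta$ from the edge
multiset of $\gamma^e$ leaves a closed path $\gamma'$ at that vertex, with the
same support as $\gamma$. For $j\ge1$ and
$\omega\in\{\alpha\beta,\beta\alpha\}^j$, the path $\omega\gamma'^j$ has the
same edge multiset as $\gamma^{ej}$. Rotate it to start at a fixed point of
$\gamma'$ that lies on $\pi$, and insert it into the run, along with $ej$ copies
of each other member of $\Gamma$. The new run is accepting. We obtain $2^j$
distinct words of $L$ of length $O(j)$, although $L$ is bounded. Hence $\pi$ is
safe.

If $P=\emptyset$, store the running sum, an element of $\{0,\dots,c\}^d$, in the
state. Add $z$, the return edge, and $\eps$-edges to $z$ from the final states
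with sum $\bar o$, and keep the component of $z$. Give weight $1$ to the return
edge and $0$ to the others. Closed paths that avoid the return edge have vector
sum $\bar0$, so the previous paragraph shows that every tour is safe.
\end{proof}

\section{Bounded Parikh automata are determinizable with $O(n^d)$ states}

A \emph{list} is a sequence $H_1,\dots,H_r$ of thin subgraphs, and its
\emph{size} is $\sum_j|H_j|$. A path \emph{fits} the list if it has the form
$\rho_1t_1\rho_2\cdots t_{k-1}\rho_k$, where each $t_i$ is an edge, each
$\rho_i$ is a path in $H_{j_i}$, and $j_1<\dots<j_k$.

\begin{theorem}\label{thm:main}
Let a PA with parameters $(n,d,c,m)$ accept a bounded language $L$. Then $L$ is
accepted by a DetCA with pairwise disjoint cycles and at most
\[
s=m\,(2dc)^{O(d)}\,n^d
\]
states. This DetCA, with its constraint given as an existential Presburger
formula, can be computed in time $(2dcn)^{O(d^3)}$ times a polynomial in the
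size of the PA. Moreover, $L$ is the union of the languages of at most
$(|\Sigma|+1)^s$ flat DetCA with at most $s$ states each.
\end{theorem}

\begin{proof}
Consider a weighted graph with $n$ vertices, dimension $d$, and weights of norm
at most $W$. We will construct a list of size $(2dW)^{O(d)}n^d$ that every safe
tour fits (Lemma~\ref{lem:list}). Do this for each graph of
Proposition~\ref{prop:reduce} and concatenate the lists. Replace each thin graph
$H$ by a word $u$ with $|u|\le|H|$ such that $F(u)$ contains its path labels.
This gives a cover of $L$ of length $m(2dc)^{O(d)}n^d$, and
Proposition~\ref{prop:cover} applies.
\end{proof}

For the rest of this section, fix such a weighted graph $G$, with $W\ge1$ an
integer, and let $M=4d^2+2$.

The plan is as follows. We attach to each safe tour a cone that contains the
effects of all cycles meeting it. A facet of this cone gives an order on
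subgraphs of $G$, and the tour goes against this order a number of times
governed by the volume of the facet's lattice. We repeat this inside the
subgraphs that are not yet thin. The facets are chosen by a rule common to all
tours, and this keeps the sum of their volumes small.

\subsection{Certificates and their cones}

We first remove edges in rounds by means of linear forms, in the manner of
Kosaraju and Sullivan's test for closed paths of effect zero~\cite{KS}.

\begin{definition}
A \emph{certificate} is a sequence $\sigma=(\xi_1,\dots,\xi_d)$ of integer
linear forms of norm at most $d(Wn)^d$. Let $E_0=G$. For $1\le\ell\le d$, let
$G_\ell$ be the union of the components of $E_{\ell-1}$ that have no cycle on
which $\xi_\ell$ is negative. Let $E_\ell$ consist of all vertices of $G_\ell$
and of the edges on closed paths of $G_\ell$ on which $\xi_\ell$ vanishes.
Finally, let $G_{d+1}$ be the union of the thin components of $E_d$, and let
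$X_\sigma$ be its vertex set.

A closed path $\gamma$ is \emph{$\sigma$-good} if it lies in $G_{d+1}$, or if
for some $\ell\le d$ it lies in $G_\ell$ and $\xi_\ell(\gamma)>0$.
\end{definition}

\begin{lemma}\label{lem:cert}
Every safe tour has all its vertices in $X_\sigma$ for some certificate
$\sigma$.
\end{lemma}

\begin{proof}
Let $\pi$ be safe. We choose the $\xi_\ell$ in turn. Let $Z_\ell$ be the cone
generated by the effects of the cycles in the components of $E_{\ell-1}$ that
meet $\pi$. Take $\xi_\ell$ from (F1) for $Z_\ell$. These components then belong
to $G_\ell$, so no vertex of $\pi$ is lost.

By (F3), $\xi_\ell$ vanishes on all closed paths of $E_\ell$, so
$Z_{\ell+1}\subseteq Z_\ell\cap-Z_\ell$. If $Z_\ell$ is not a subspace, the
dimension drops. If it is a subspace, the components meeting $\pi$ are unchanged
and $Z_{\ell+1}=Z_\ell$. Thus $Z_{d+1}$ is a subspace.

In each component of $E_d$ that meets $\pi$, take a closed path using all its
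edges. The opposite of their total effect lies in $Z_{d+1}$, so it is a
nonnegative rational combination of effects of cycles of these components.
Clearing denominators and applying Euler's theorem, we get closed paths of total
effect $\bar0$ that trace exactly these components. As $\pi$ is safe, the
components are thin.
\end{proof}

\begin{lemma}\label{lem:good}
Let $\sigma$ be a certificate.
\begin{enumerate}
\item[(a)] Every closed path that meets $X_\sigma$ is $\sigma$-good.
\item[(b)] Let $\gamma$ be $\sigma$-good with nonzero effect. There is a linear
form $\varphi$ with $\varphi(\gamma)\ne0$ such that every closed path $\gamma'$
that meets $\gamma$ and has $\varphi(\gamma')\ne0$ is $\sigma$-good.
\item[(c)] If a combination of effects of $\sigma$-good paths, with positive
coefficients, equals $\bar0$, then all these paths lie in $G_{d+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
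A closed path of $E_{j-1}$ that meets $G_j$ lies in $G_j$. If $j\le d$, then
either $\xi_j$ is positive on it or it lies in $E_j$. By induction, a closed
path of $G$ that meets $G_\ell$ is good or lies in $G_\ell$. Taking $\ell=d+1$
gives (a).

For (b), if $\gamma$ lies in $G_{d+1}$, any $\varphi$ with
$\varphi(\gamma)\ne0$ works, by (a). If $\gamma$ lies in $G_\ell$ and
$\xi_\ell(\gamma)>0$, take $\varphi=\xi_\ell$.

For (c), suppose otherwise. Let $\ell$ be least such that one of the paths lies
in $G_\ell$ and has positive value under $\xi_\ell$. Then all the paths lie in
$G_\ell$, so $\xi_\ell$ is positive on the combination, a contradiction.
\end{proof}

We will generate our cones by closed paths whose effect can be charged to many
vertices. On closed paths of length at most $Mn$, consider the least equivalence
relating any two that meet and have the same effect. The \emph{spread}
$S(\gamma)$ is the set of vertices on the paths equivalent to $\gamma$. Such a
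path $\gamma$ is \emph{short} if
\[
\|\eff(\gamma)\|\le MW\,|S(\gamma)|.
\]
A closed path that leaves each vertex at most $M$ times is short. (We use the
wider notion because it is easy to compute with.) Equivalence preserves
shortness. By Lemma~\ref{lem:good}(b), it also preserves $\sigma$-goodness when
the effect is nonzero.

Let $K_\sigma$ be the cone generated by the effects of the short $\sigma$-good
paths. It contains the effect of every cycle that meets $X_\sigma$. The next
lemma provides a direction shared by many of these cones. Its proof uses a basis
of maximal volume, also called a barycentric spanner~\cite{AK}.

\begin{lemma}\label{lem:center}
Let $H$ be a strongly connected subgraph that is not thin. The span $U$ of the
effects of its cycles contains an integer vector $\bar h_H$, of norm at most
$2dWn$, such that $\bar h_H\in K_\sigma$ and $-\bar h_H\notin K_\sigma$ for
every certificate $\sigma$ for which $X_\sigma$ meets $H$.
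\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the set of closed paths of $H$ that leave each vertex at
most twice. Choose $\gamma_1,\dots,\gamma_k\in\mathcal Z$ whose effects form a
basis of $U$ of maximal volume. By Cramer's rule, the effect of any member of
$\mathcal Z$ has coordinates in $[-1,1]$ in this basis. Let
$\bar h_H=\sum_j\eff(\gamma_j)$.

Let $q\in X_\sigma$ be a vertex of $H$. Let $\Gamma$ be the set of closed paths
of $H$ through $q$ that leave each vertex at most $M$ times. They are short and
$\sigma$-good, and every edge of $H$ lies on one of them.

Let $\lambda\ne0$ be a linear form on $U$ that is nonnegative on $\Gamma$, and
let $a=\max_j|\lambda(\gamma_j)|>0$. For each $j$, some $\zeta\in\mathcal Z$
passes through $q$ and meets $\gamma_j$. Inserting $2d^2$ copies of $\gamma_j$
into $\zeta$ gives a member of $\Gamma$, so
\[
2d^2\lambda(\gamma_j)\ge-\lambda(\zeta)\ge-da.
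\]
Thus $\lambda(\gamma_j)\ge-a/(2d)$ for all $j$. Some $\lambda(\gamma_j)$ must
therefore equal $a$, and $\lambda(\bar h_H)\ge a/2>0$.

It follows that $\bar h_H$ is interior, within $U$, to the cone generated by the
effects of $\Gamma$. So it is a combination of \emph{all} these effects with
positive coefficients. In particular $\bar h_H\in K_\sigma$. If also
$-\bar h_H\in K_\sigma$, then Lemma~\ref{lem:good}(c) puts all of $\Gamma$, and
hence $H$, inside $G_{d+1}$. Then $H$ would be thin.
\end{proof}

We fix one such vector $\bar h_H$ for each $H$.

\subsection{A tree of subgraphs}

We build a tree whose nodes, called \emph{cells}, are tuples
$(H,V,\bar f,\cS)$ such that:
\begin{itemize}
\item $H$ is a strongly connected subgraph, and $V$ is a rational subspace
containing the effects of its closed paths;
\item $\bar f$ is generic in $V$;
\item $\cS$ is a nonempty set of certificates, and for each $\sigma\in\cS$ the
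set $X_\sigma$ meets $H$, and $K_\sigma\cap V$ is a face of $K_\sigma$
containing $\bar f$.
\end{itemize}
By genericity, each face $K_\sigma\cap V$ spans $V$.

The root is $(G,V_0,\bar f_0,\cS_0)$. Here $V_0$ is spanned by the effects of
the cycles of $G$, and $\cS_0=\{\sigma\mid z\in X_\sigma\}$. We may assume
$\cS_0\ne\emptyset$, as otherwise there is no safe tour. The effect of a cycle
is the difference of the effects of two closed paths through $z$ that leave each
vertex at most three times. So $V_0$ has a basis $\bar v_1,\bar v_2,\dots$ of
effects of short closed paths through $z$. Let $\bar f_0=\sum_jx^j\bar v_j$,
with $x>0$ transcendental. This point is generic in $V_0$ and lies in $K_\sigma$
for all $\sigma\in\cS_0$.

A cell is a leaf if $H$ is thin. Otherwise, for $\sigma\in\cS$, let
\begin{equation}\label{eq:t}
t(\sigma)=\max\{t\ge0\mid\bar f-t\,\bar h_H\in K_\sigma\},
\end{equation}
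which exists because $-\bar h_H\notin K_\sigma$. Each value $t$ taken by
$t(\sigma)$ defines a \emph{cut} $\nu$ of the cell. We set
$\cS_\nu=\{\sigma\in\cS\mid t(\sigma)=t\}$ and $\bar f_\nu=\bar f-t\,\bar h_H$.

For $\sigma\in\cS_\nu$, the point $\bar f_\nu$ lies on a facet of
$K_\sigma\cap V$ whose span $V_\nu$ does not contain $\bar h_H$. It is generic
in $V_\nu$: if it lay in a smaller rational subspace $V'$, then $\bar f$ would
lie in $V'+\R\bar h_H\ne V$. So $V_\nu$ is the least rational subspace
containing $\bar f_\nu$, and it does not depend on $\sigma\in\cS_\nu$. Let
$\lambda_\nu$ be the linear form on $V$ with kernel $V_\nu$ such that
$\lambda_\nu(V\cap\Z^d)=\Z$ and $\lambda_\nu(\bar h_H)>0$. It is nonnegative on
$K_\sigma\cap V$ for all $\sigma\in\cS_\nu$.

Let $H_\nu$ be the subgraph of $H$ induced by its vertices in
$\bigcup_{\sigma\in\cS_\nu}X_\sigma$. Each cycle of $H_\nu$ meets one of these
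sets $X_\sigma$, so $\lambda_\nu$ is nonnegative on it. By (F2) and (F3), the
edges of $H_\nu$ have costs in $\N$ such that each closed path $\gamma$ costs
$\lambda_\nu(\gamma)$. The edges of positive cost are the \emph{descents} of
$\nu$. Remove them and arrange the remaining components in topological order.
Each such component $H'$ gives a child cell
\[
(H',\ V_\nu,\ \bar f_\nu,\ \{\sigma\in\cS_\nu\mid X_\sigma\text{ meets }H'\}),
\]
which satisfies the three conditions above. The dimension of $V$ drops by one at
each step, so the tree has depth at most $d$.

The root has depth $0$, and the \emph{depth} of a cut is that of its children.
For a cut $\nu$ of depth $i$, define
\[
g_\nu=\begin{cases}\vol V_\nu&\text{if }i=1,\\
Wn\,\|\lambda_\nu\|&\text{if }i>1,\end{cases}
\qquad N_\nu=(Wn)^{i-1}\vol V_\nu.
\]
By (F2), $N_\nu$ is the product of the numbers $g$ along the branch down to
$\nu$, and $g_\nu\ge\|\lambda_\nu\|$. Also $g_\nu\ge1$. For $i>1$ this holds
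because $\lambda_\nu(\bar h_H)\ne0$, so that $\lambda_\nu$ takes a nonzero
integer value on some cycle of $H$.

\subsection{A tour has few descents}

Fix a certificate $\sigma$ and a tour $\pi$ with all its vertices in
$X_\sigma$. The cells and cuts \emph{of $\sigma$} are those whose set of
certificates contains $\sigma$. Each inner cell of $\sigma$ has exactly one cut
of $\sigma$, so the cells of $\sigma$ at a given depth are vertex-disjoint. If
$\nu$ is the cut of $\sigma$ at a cell with graph $H$, then every path in $H$
with vertices in $X_\sigma$ lies in $H_\nu$, and the children of $\nu$ that it
meets are cells of $\sigma$.

An edge is a descent of at most one cut $\nu$ of $\sigma$. Its \emph{price} is
then $1/N_\nu$, and other edges have price $0$. The price of a path is the sum
of the prices of its edges, with multiplicity.

\begin{lemma}\label{lem:price}
$\price(\pi)\le\sum_{i=1}^d\bigl((d+1)2^i+2\cdot5^{i-1}\bigr)=2^{O(d)}$.
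\end{lemma}

\begin{proof}
When considering a branch $\nu_1,\nu_2,\dots$ of cuts of $\sigma$, we write
$\lambda_i,V_i,g_i,N_i$ for the data of $\nu_i$, and $H_{i-1}$ for the graph of
the cell that it cuts.

\emph{Step 1: combinations of cycles.} Let
$\bar e_d=\sum_\gamma y_\gamma\eff(\gamma)$ with real $y_\gamma\ge0$, where the
$\gamma$ are cycles meeting $X_\sigma$. On any branch we have
\begin{equation}\label{eq:Y}
Y_i:=\sum_{\eff(\gamma)\in V_{i-1}}y_\gamma\lambda_i(\gamma)\le2^iN_i,
\end{equation}
and all terms of the sum are nonnegative. To see this, note that
$\lambda_j(\gamma)\ge1$ when $\eff(\gamma)\in V_{j-1}\setminus V_j$. So the
cycles with effect outside $V_{i-1}$ have total coefficient at most
$\sum_{j<i}Y_j$. Subtracting their contribution from $\bar e_d$ gives
\[
Y_i\le\|\lambda_i\|\Bigl(1+Wn\sum_{j<i}Y_j\Bigr)
\le g_i\Bigl(1+\sum_{j<i}Y_j\Bigr).
\]
Hence $1+\sum_{j\le i}Y_j\le\prod_{j\le i}(1+g_j)\le2^iN_i$.

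\emph{Step 2: cycles inside a cell.} Decompose the edge multiset of $\pi$ into
cycles. For a cut $\nu$ of $\sigma$, let $x_\nu$ be the sum of
$\lambda_\nu(\gamma)$ over those cycles of the decomposition that lie in the
cell being cut. By~\eqref{eq:Y}, $x_\nu\le2^iN_\nu$ at depth $i$. Moreover,
summing over the cuts of $\sigma$ of depth $i$,
\begin{equation}\label{eq:x}
\sum_\nu x_\nu/N_\nu\le(d+1)2^i.
\end{equation}
Indeed, let $\theta(\gamma)=\lambda_\nu(\gamma)/N_\nu$ if $\gamma$ lies in the
cell cut by such a $\nu$, and $\theta(\gamma)=0$ otherwise. The vectors
$(\eff(\gamma),\theta(\gamma))\in\R^{d+1}$ add up to
$(\bar e_d,\sum_\nu x_\nu/N_\nu)$. By Carath\'eodory's theorem, this sum is also
a combination of at most $d+1$ of them, with coefficients $y_\gamma\ge0$.
Applying~\eqref{eq:Y} to this combination gives $y_\gamma\theta(\gamma)\le2^i$
for each term, which proves~\eqref{eq:x}.

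\emph{Step 3: cycles crossing a cell.} On a branch, let $\delta_i$ be the number
of occurrences in $\pi$ of descents of $\nu_i$, and let
$\Delta_i=\sum_{j\le i}\delta_j$. Consider a cycle of the decomposition that
meets $H_{i-1}$ without lying in it. Then $i>1$. The cycle alternates between
simple paths in $H_{i-1}$, which we call pieces, and nonempty paths that have
both ends but no edge in $H_{i-1}$.

Each path of the second kind contains a descent of one of
$\nu_1,\dots,\nu_{i-1}$. Indeed, let $H_j$ be the last graph of the branch that
contains it, so $j<i-1$. Its ends are in $H_{j+1}$. If it had no descent of
$\nu_{j+1}$, it would lie in the component $H_{j+1}$. So there are at most
$\Delta_{i-1}$ pieces in the whole decomposition.

The part of a piece inside a component of $H_{\nu_i}$ with $k$ vertices extends
to a closed path of length at most $2k$ in that component. It therefore costs at
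most $2kW\|\lambda_i\|$. A piece passes through each component at most once, so
it contains at most $2W\|\lambda_i\|\,|H_{i-1}|$ descents of $\nu_i$. Thus
\begin{equation}\label{eq:delta}
\delta_i\le x_{\nu_i}+2g_i\frac{|H_{i-1}|}{n}\Delta_{i-1}.
\end{equation}
In particular $\Delta_i\le2^iN_i+3g_i\Delta_{i-1}$, and so $\Delta_i\le5^iN_i$
by induction. Substituting in~\eqref{eq:delta},
\[
\frac{\delta_i}{N_i}\le\frac{x_{\nu_i}}{N_i}+2\cdot5^{i-1}\frac{|H_{i-1}|}{n}.
\]
Sum this over the cuts of $\sigma$ of depth $i$, using~\eqref{eq:x} and the
disjointness of the cells, and then sum over $i$.
\end{proof}

\subsection{The tree has small total volume}

We now consider all certificates together. The proof below ends with the
triangularity argument familiar from skew versions of Bollob\'as's
inequality~\cite{Fr}.

\begin{lemma}\label{lem:count}
Let $q$ be a vertex and $1\le i\le d$. The sum of $\vol V$ over the cells
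$(H,V,\bar f,\cS)$ of depth $i$ with $q$ in $H$ is at most $(dMWn)^{d-i}$.
\end{lemma}

\begin{proof}
Assume there is such a cell, and let $k=\dim V_0-i\le d-i$. Each cut has at most
one child containing $q$. So a cell $\kappa$ as in the statement is determined
by the values $(t_1,\dots,t_i)$ of the cuts on its branch. Order these cells
lexicographically. For each $\kappa=(H,V,\bar f,\cS)$, choose
$\sigma_\kappa\in\cS$ with $q\in X_{\sigma_\kappa}$. This is possible by the
definition of $H_\nu$.

\begin{claim}
If $\kappa<\kappa'$, then the point $\bar f'$ of $\kappa'$ is not in
$K_{\sigma_\kappa}$.
\end{claim}

Let $t_j<t'_j$ be the first difference. Write $H'_\ell$ and $\bar f'_\ell$ for
the graph and the point of the ancestor of $\kappa'$ at depth $\ell$. The two
cells have the same ancestor at depth $j-1$. By the maximality
in~\eqref{eq:t}, $\bar f'_j\notin K_{\sigma_\kappa}$. On the other hand,
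\[
\bar f'_j=\bar f'+\sum_{j<\ell\le i}t'_\ell\,\bar h_{H'_{\ell-1}}.
\]
Every $H'_{\ell-1}$ contains $q$, so each term of the sum is in
$K_{\sigma_\kappa}$ by Lemma~\ref{lem:center}. The claim follows.

The point $\bar f$ of $\kappa$ lies in the face $K_{\sigma_\kappa}\cap V$. It is
therefore a nonnegative combination of linearly independent effects, all in $V$,
of short $\sigma_\kappa$-good paths. By genericity these effects form a basis of
$V$. Call the paths $\gamma^\kappa_1,\dots,\gamma^\kappa_k$, and let the
\emph{box} of $\kappa$ be
$R_\kappa=S(\gamma_1^\kappa)\times\dots\times S(\gamma_k^\kappa)$. By (F2) and
shortness,
\[
\vol V\le(MW)^k\,|R_\kappa|.
\]
There are $n^k$ tuples of $k$ vertices, so it suffices to show that each lies in
at most $d^k$ boxes. If $k=0$, every $\bar f$ is $\bar0$, and the claim shows
that there is only one cell.

Let $k>0$ and consider the cells whose box contains $(q_1,\dots,q_k)$. Replace
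each $\gamma^\kappa_\ell$ by an equivalent path through $q_\ell$. It has the
same effect and is still short and $\sigma_\kappa$-good. Let
$\varphi^\kappa_\ell$ be the form given for it by Lemma~\ref{lem:good}(b). If
$\kappa<\kappa'$, the claim shows that some $\gamma^{\kappa'}_\ell$ is not
$\sigma_\kappa$-good. This path meets $\gamma^\kappa_\ell$ at $q_\ell$, so
$\varphi^\kappa_\ell(\gamma^{\kappa'}_\ell)=0$. Hence the matrix
\[
\Bigl(\prod_{\ell=1}^k\varphi^\kappa_\ell(\gamma^{\kappa'}_\ell)\Bigr)_{\kappa,\kappa'}
\]
is triangular with nonzero diagonal. Its entries are the values of the forms
$\bigotimes_\ell\varphi^\kappa_\ell$ on the vectors
$\bigotimes_\ell\eff(\gamma^{\kappa'}_\ell)$ of $(\R^d)^{\otimes k}$. So its
rank, which is the number of cells considered, is at most $d^k$.
\end{proof}

\subsection{The list}

The following lemma completes the proof of Theorem~\ref{thm:main}.

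\begin{lemma}\label{lem:list}
There is a list of size $(2dW)^{O(d)}n^d$ that every safe tour of $G$ fits. It
can be computed in time $(2dWn)^{O(d^3)}$ times a polynomial in the size of $G$.
\end{lemma}

\begin{proof}
For a leaf $\kappa$, let $\List(\kappa)$ consist of its graph. For a cut $\nu$,
a \emph{pass} is the concatenation of the lists of its children in their
topological order. For an inner cell $\kappa$, let $\List(\kappa)$ be the
concatenation, over its cuts $\nu$, of $\lceil g_\nu\rceil$ passes of $\nu$. Put
$N_\kappa=N_\nu$ if $\kappa$ is a child of $\nu$, and $N_\kappa=1$ for the root.

\emph{Correctness.} Let $\pi$ be a safe tour and take $\sigma$ from
Lemma~\ref{lem:cert}. We show, from the leaves upward, that a factor $\rho$ of
$\pi$ lying in a cell $\kappa$ of $\sigma$ fits
$1+\lfloor N_\kappa\price(\rho)\rfloor$ consecutive copies of $\List(\kappa)$.
This is clear for a leaf.

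Otherwise, let $\nu$ be the cut of $\sigma$ at $\kappa$. The $\delta$
occurrences of descents of $\nu$ split $\rho$ into $\delta+1$ paths. Each such
path $\rho'$ goes through children of $\nu$ in topological order, moving from
one to the next by a single edge. Apply the induction hypothesis in each child,
starting in the pass in which the previous child ended. This shows that $\rho'$
needs at most $1+N_\nu\price(\rho')$ passes. Each descent of $\nu$ has price
$1/N_\nu$, so $\rho$ needs $p\le1+N_\nu\price(\rho)$ passes. These are found in
\[
1+\bigl\lfloor(p-1)/\lceil g_\nu\rceil\bigr\rfloor
\le1+\lfloor N_\kappa\price(\rho)\rfloor
\]
copies of $\List(\kappa)$, since $N_\nu=g_\nu N_\kappa$. By
Lemma~\ref{lem:price}, every safe tour thus fits $2^{O(d)}$ copies of the list
of the root.

\emph{Size.} If the root is a leaf, its list has size $n$. Otherwise, a leaf
$\kappa$ contributes at most $2^dN_\kappa$ entries to this list, because
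$\lceil g_\nu\rceil\le2g_\nu$. Counting vertex by vertex and using
Lemma~\ref{lem:count}, the size is at most
\[
2^d\sum_q\sum_{i=1}^d(Wn)^{i-1}(dMWn)^{d-i}\le2^d\,d\,(dMW)^{d-1}\,n^d.
\]

\emph{Time.} There are $(2dWn)^{O(d^3)}$ certificates. The graphs $G_\ell$ of
each are found by shortest-path computations and thinness tests. A path of
length at most $Mn$ has one of $(2dWn)^{O(d)}$ effects. Dynamic programming over
lengths and effects therefore decides whether a given subgraph has such a closed
path with a given effect through two given vertices. This yields the spreads and
the generators of each $K_\sigma$.

We find $\bar h_H$ by trying all integer vectors of norm at most $2dWn$ and
testing the conclusion of Lemma~\ref{lem:center} by linear programming. We find
facets by enumerating sets of fewer than $d$ generators. Then $t(\sigma)$ is the
least value of $\lambda(\bar f)/\lambda(\bar h_H)$ over the facet inequalities
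$\lambda\ge0$ of $K_\sigma\cap V$ with $\lambda(\bar h_H)>0$.

We keep $x$ symbolic. The coordinates of the points $\bar f$ and the values $t$
are then polynomials in $x$ of degree at most $d$, with rational coefficients of
polynomial bit length. We compare them as $x\to\infty$. Only finitely many
comparisons are made, so the result is the tree for any large enough
transcendental $x$. Finally, volumes are at least $1$, so
Lemma~\ref{lem:count} bounds the number of cells by $(2dWn)^{O(d)}$.
\end{proof}

\section{The bounds are optimal}

The lower bounds hold with $c=m=1$, for the constraint that all counters be
equal.

\begin{theorem}\label{thm:lower}
Let $|\Sigma|=3$, $d\ge1$, $D=\{0,1\}^d$, and $C=\{(1,\dots,1)\}^*$. Let $r$ be
a positive multiple of $6$.
\begin{enumerate}
\item[(i)] Some PA $(A,C)$ over $\Sigma\times D$ with $O(dr)$ states accepts a
finite language $L$ such that every DetPA for $L$ has at least $r^d/24$ states.
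Moreover, expressing $L$ as a union of languages of flat DetCA takes at least
$\frac12(9/4)^{r^d/3}$ of them.
\item[(ii)] If $d\ge3$, some PA $(A',C)$ over $\Sigma\times D$ with $O(dr)$
states accepts a bounded language $L'$ such that every DetPA for $L'$ has
dimension at least $r^d/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\la,\lb\in\Sigma$ be distinct and let $R=r^d$. Let $y_i$, for $1\le i<d$,
be counter $i+1$ minus counter $i$. A single transition can increment or
decrement one $y_i$ and leave the others unchanged, by adding $1$ to a suffix or
a prefix of the counters. The constraint says that all $y_i$ are zero.

Let \emph{loop $i$}, for $1\le i\le d-2$, be a cycle labeled $\la^{r+1}$ that
subtracts $1$ from $y_i$ and adds $r$ to $y_{i+1}$. For $1\le j<d$, the
\emph{loader for $y_j$} first adds $r$ to $y_1$. It then goes through a chain of
states carrying loops $1,\dots,j-1$, and it reads only $\la$'s. If
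$y_1,\dots,y_{j-1}$ are to be zero at its end, loop $i$ must be taken exactly
$r^i$ times. The loader then reads a fixed word and leaves $y_j=r^j$.

(i) Let $d\ge2$. The PA runs the loader for $y_{d-1}$, reading a word $\la^T$,
and then reads a word $w$. It guesses positions $i<j$ and checks that
$w_i\ne w_j$. It charges two units for each of the letters $i+1,\dots,j$ and one
unit for every other letter. It counts the units modulo $r$ in its state,
decrements $y_{d-1}$ once for every $r$ units, and requires remainder $0$ at the
end. This takes $O(dr)$ states and gives
\[
L=\{\la^Tw\mid w_i\ne w_j\text{ for some }i<j\text{ with }|w|+j-i=R\}.
\]
For $d=1$ we get the same language, with $T=0$, by counting the $r$ units in the
state.

Let $\ell=R/3$. For $|u|=|v|=\ell$ we have $\la^Tuv\in L$ iff $u\ne v$. Consider
a DetPA for $L$ with $s$ states. After $\la^T$, the $2^\ell$ words of
$\{\la,\lb\}^\ell$ must lead to distinct pairs of a state and a counter vector.
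This pair is determined by the Parikh image of the path taken after $\la^T$.
That image is a vector in $\N^{2s}$ with sum $\ell$. Evaluating the series
$(1-x)^{-2s}$ at $x=2/3$ shows that there are at most $(3/2)^\ell9^s$ such
vectors. So $(4/3)^\ell\le9^s$, and $s\ge\ell/8$.

A flat DetCA accepts at most $4^\ell$ words $\la^Tw$ with $|w|=2\ell$, since at
most two transitions leave each state. The language $L$ contains
$9^\ell-3^\ell\ge9^\ell/2$ such words. This gives the second bound.

(ii) The PA runs the loader for $y_{d-2}$, reads $\lb$, and then reads a
sequence of blocks $\la^x\lb$. It guesses two \emph{special} blocks. It reads
the $\la$'s of the first with a copy of loop $d-2$, and those of the second with
a loop of the same length and the opposite effect. The $\la$'s of the other,
\emph{ordinary}, blocks have no effect. At the end of an ordinary block the PA
may decrement $y_{d-1}$, and it may not read $r$ consecutive ordinary blocks
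without doing so. This count restarts after each special block, so $O(dr)$
states suffice.

In an accepting run, the first special loop is taken $r^{d-2}$ more times than
the second, and so exactly $r^{d-1}$ ordinary blocks decrement $y_{d-1}$. The
number of blocks is thus at most $r(r^{d-1}+3)+2$, and $L'$ is bounded. Let
$K=(r+1)r^{d-2}$. With exactly $R$ blocks, the decrements can always be placed.
So a word with the correct prefix and with exponents $x_1,\dots,x_R$ is in $L'$
iff there are $i<j$ such that $r+1$ divides $x_j$ and $x_i=x_j+K$.

For a set $S\subseteq\{1,\dots,t\}$ of size $R/2$, let $u_S$ be this prefix
followed by blocks with exponents $(3h+1)K$, for $h\in S$. Let $v_h$ consist of
$R/2$ blocks with exponent $3hK$. Then $u_Sv_h\in L'$ iff $h\in S$. A DetPA for
$L'$ thus reaches $\binom{t}{R/2}$ distinct configurations on words of length
$O(t)$. In dimension $e$ it has only $O(t^e)$ such configurations. Letting $t$
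grow gives $e\ge R/2$.
\end{proof}

\section{Discussion}

Fix $d$, $c$, $m$, and an alphabet of at least three letters. By
Theorems~\ref{thm:main} and~\ref{thm:lower}, determinizing an $n$-state PA with
a bounded language takes $\Theta(n^d)$ states in the worst case, and
$\Theta(n^d)$ counters if $d\ge3$. The flat normal form of~\cite{CFM} takes
$2^{\Theta(n^d)}$ components, so it can be exponentially larger than a single
DetPA. When $d$ is part of the input, our conversion takes exponential time,
even with constants in binary. Taking $r=6$ in Theorem~\ref{thm:lower} shows
that an output exponential in $d$ cannot be avoided.

The same results give the length of the shortest socle. If $u=a_1\cdots a_k$,
then $F(u)\subseteq a_1^*\cdots a_k^*\,u^*\,a_1^*\cdots a_k^*$. A cover of
length $\ell$ therefore yields a socle of total length at most
$(|\Sigma|+3)\ell$. So the language has a socle of total length $O(n^d)$, and
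this is optimal by Proposition~\ref{prop:cover} and Theorem~\ref{thm:lower}(i).

Two questions remain. Our upper and lower bounds on states agree in their
dependence on $n$, but we have not determined the best dependence on $c$, $d$,
and $m$. Also, we output the constraint as an existential formula. Listing its
linear sets can be more expensive, and we do not know the optimal size of such a
list.

\end{document}
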